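\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\xx}{\mathbb{X}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\bpi}{\bm{\pi}}
\newcommand{\bphi}{\bm{\phi}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\eq}{\bm{\Pi}^{\rm eq}_{SD}}
\newcommand{\BR}{{\rm BR}}

\title{The Exact Parameter Range of\\ Unsynchronized Decentralized Q-Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agents who learn in a shared environment disturb one another whenever they change their policies. Decentralized Q-learning limits these disturbances by allowing changes only at the end of exploration phases. Yongacoglu, Arslan and Y\"uksel proved that, in weakly acyclic stochastic games, the phases need not be synchronized. Their theorem requires every phase to be long enough for Q-learning to converge, and it fixes the ratio of phase lengths before the learning rate is chosen. We determine exactly which parameter choices make their algorithm succeed. With learning rate $\alpha$, inertia $\lambda$, and arbitrary phase lengths between $T$ and $RT$, the long-run probability of equilibrium tends to one in every weakly acyclic game if and only if
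\[
\alpha(1+\log R)+(\alpha R+1/T)\log(1/\lambda)\longrightarrow 0 .
\]
We prove the corresponding characterization when learning rates and inertia differ across agents. In particular, exploration phases can be dispensed with, and for fixed inertia the largest admissible ratio $R$ is of order $1/\alpha$. Inside the range, the probability of being out of equilibrium is exponentially small in $1/\alpha$, which is optimal. Outside it, there is a three-player game in which the probability of being \emph{at} equilibrium is exponentially small.
\end{abstract}

\section{Introduction}

An agent in multi-agent reinforcement learning (MARL) estimates the value of its actions from data generated while other agents are also adapting. By the time an estimate is accurate, it may describe behaviour that has been abandoned. The difficulty is greatest for \emph{local action learners}, who see the state, their own actions and their own costs, and nothing else.

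A successful response to this difficulty is to make policy changes rare. In the decentralized Q-learning algorithm of Arslan and Y\"uksel \cite{AY}, all agents hold their policies fixed during common exploration phases. Yongacoglu, Arslan and Y\"uksel \cite{YAY} allowed each agent its own phases, with lengths in an interval $[T,RT]$, and used constant learning rates. Their main theorem states that, in a weakly acyclic stochastic game, play is eventually at equilibrium with probability at least $1-\epsilon$, provided the learning rates are small enough and $T$ is large enough in terms of the learning rates and $R$.

This theorem still rests on a separation of timescales. Each phase must be long enough for the Q-factors to converge, which takes at least on the order of $1/\alpha$ steps at learning rate $\alpha$. Its proof also asks for a learning error that is exponentially small in $R$. It is natural to ask whether long phases are needed at all, and how unequal the agents' speeds may be. This paper answers both questions for the algorithm of \cite{YAY}, without modifying it.

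\medskip\noindent\textbf{Contributions:} We identify one number $\Theta$, defined in \eqref{eq:Theta} from the learning rates, the inertia parameters, $T$ and $R$, that decides whether the algorithm works.
\begin{itemize}
\item If $\Theta$ is below a game-dependent constant, then the long-run probability of being out of equilibrium is at most $e^{-c_0/\alpha_+}$, where $\alpha_+$ is the largest learning rate. We also give a finite-time bound (Theorem~\ref{thm:main}). This contains the theorem of \cite{YAY}. It also covers phases of length one, ratios $R$ of order $1/\alpha_+$ at fixed inertia, and exponentially large ratios at high inertia.
\item For every $\theta>0$ there is a weakly acyclic game in which $\Theta\geq\theta$ permits failure. The long-run probability of equilibrium can then be exponentially small, even if play starts at equilibrium (Theorem~\ref{thm:converse}).
\item Consequently, $\Theta\to0$ is necessary and sufficient for a guarantee that covers all weakly acyclic games (Corollary~\ref{cor:iff}).
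\end{itemize}

\noindent\textbf{Notation:} Time intervals such as $[s,t)$ are sets of integers. The norm $\|\cdot\|$ is the maximum norm, and logarithms are natural. The superscript $-i$ refers to all players except $i$.

\subsection{Organization}
Section~\ref{sec:model} gives the model, and Section~\ref{sec:related} discusses earlier work. The algorithm and the results are stated in Section~\ref{sec:algo}, and the proofs are outlined in Section~\ref{sec:overview}. Sufficiency is proved in Section~\ref{sec:suff} and necessity in Section~\ref{sec:nec}. Section~\ref{sec:concl} concludes.

\section{Model}\label{sec:model}

We consider a finite discounted stochastic game
\[
\GG=\big(\NN,\xx,\{\A^i,c^i,\gamma^i:i\in\NN\},P,\nu_0\big),
\]
with players $\NN=\{1,\dots,N\}$, finite state set $\xx$, and finite action sets $\A^i$. The initial state has law $\nu_0$. At time $t$, the players observe $x_t$ and choose a joint action $\ba_t$. Player $i$ pays $c^i(x_t,\ba_t)$, and the next state has law $P(\cdot\,|x_t,\ba_t)$. Player $i$ discounts costs by $\gamma^i\in[0,1)$ and never observes the actions or costs of the others.

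A stationary policy assigns a distribution over actions to each state. We write $\Pi^i_{SD}$ for player $i$'s stationary deterministic policies, that is, the maps $\xx\to\A^i$, and we put $\bm\Pi_{SD}=\prod_i\Pi^i_{SD}$. For stationary $\bpi^{-i}$, let $\BR^i(\bpi^{-i})\subseteq\Pi^i_{SD}$ be the non-empty set of deterministic policies that minimize player $i$'s expected discounted cost from every initial state. The set of deterministic equilibria is
\[
\eq=\{\bpi\in\bm\Pi_{SD}:\pi^i\in\BR^i(\bpi^{-i})\text{ for all }i\}.
\]

\subsection{Weakly Acyclic Stochastic Games}

\begin{definition}[\cite{AY}]
A sequence $\bpi_0,\dots,\bpi_\ell$ in $\bm\Pi_{SD}$ is a \emph{strict best-response path} if each step changes the policy of exactly one player, from a policy that is not a best response to one that is. The game is \emph{weakly acyclic} if such a path leads from every element of $\bm\Pi_{SD}$ to $\eq$.
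\end{definition}

Stochastic teams and Markov potential games are the standard examples.

\subsection{Q-Functions in Stochastic Games}

Against a stationary $\bpi^{-i}$, player $i$ faces a Markov decision problem with Bellman operator
\[
(F^i_{\bpi^{-i}}Q)(x,a^i)=\sum_{\ba^{-i}}\bpi^{-i}(\ba^{-i}|x)\Big[c^i(x,\ba)+\gamma^i\sum_{x'}P(x'|x,\ba)\min_{b}Q(x',b)\Big].
\]
This operator is a $\gamma^i$-contraction, and we denote its fixed point by $Q^{*i}_{\bpi^{-i}}$. For $\delta\geq0$, let
\[
\widehat\BR{}^i_\delta(Q)=\Big\{\pi^i\in\Pi^i_{SD}:Q(x,\pi^i(x))\leq\min_bQ(x,b)+\delta\text{ for all }x\Big\}.
\]
Then $\BR^i(\bpi^{-i})=\widehat\BR{}^i_0(Q^{*i}_{\bpi^{-i}})$.

\section{Related Work}\label{sec:related}

\subsection{Regret Testers}
Exploration phases go back to the regret testing of Foster and Young \cite{FY}; see also \cite{GL,MYAS}. Marden, Young, Arslan and Shamma \cite{MYAS} suggested that inertia could substitute for synchronization. For stochastic games, \cite{AY} proved convergence with long synchronized phases, including almost sure convergence when the phases grow quickly enough. Gao, Ma, Ba\c{s}ar and Birge \cite{GMBB} obtained finite-sample bounds for that synchronized algorithm. Later work changes the revision rule in order to reach team optima \cite{YAYteam}, to treat a larger class of games \cite{GenWAG}, or to influence equilibrium selection \cite{SDES}. These guarantees also rely on long phases or large batches.

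The closest result to ours is the main theorem of \cite{YAY}. We use two ideas from that paper and its predecessors: comparing the probabilities of entering and leaving equilibrium, and coupling the Q-factors with those of a process whose policies are frozen. We know of no earlier necessary condition on the parameters of this algorithm.

\subsection{Inertia and Stochastic Stability}
When players can evaluate actions that they did not play, inertial dynamics are known to converge without exploration phases \cite{Young04,MAS,SEKR}. In our setting the estimates are noisy, equilibria are not absorbing, and long-run behaviour is decided by a comparison of rare events. Such comparisons are the basis of the theory of stochastic stability \cite{Young93,Ellison}, where the outcome is known to depend on relative error rates and on the revision process \cite{BL,AN}. Our counterexample is in the same spirit.

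\subsection{Q-Learning with Constant Learning Rates}
The proof in \cite{YAY} combines the mean error bound of \cite{BS} with Markov's inequality. Exponential tail bounds are also known in the single-agent setting; see \cite{LWCGC}. Lemma~\ref{lem:Q} is a bound of this known type. We prove it by the standard method of \cite{Tsitsiklis,EDM}, so that no aperiodicity assumption is needed.

\section{Unsynchronized Decentralized Q-Learning}\label{sec:algo}

Player $i$ has a learning rate $\alpha^i$, an inertia $\lambda^i$ and an experimentation probability $\rho^i$, all in $(0,1)$. It also has a tolerance $\delta^i>0$ and deterministic integer phase lengths $T^i_0,T^i_1,\dots$. Its \emph{revision times} are $T^i_0+\dots+T^i_k$ for $k\geq0$. The initial baseline policy $\phi^i_0\in\Pi^i_{SD}$ and the initial Q-factors $Q^i_0$ are arbitrary and fixed.

\medskip\noindent\textbf{Algorithm 1} (\cite{YAY}, for player $i$)\textbf{.} At each time $t\geq0$, put $B^i_t=\widehat\BR{}^i_{\delta^i}(Q^i_t)$ and do the following.
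\begin{enumerate}
\item If $t$ is a revision time, become \emph{active} at $t$ with probability $1-\lambda^i$. If active and $\phi^i_{t-1}\notin B^i_t$, draw $\phi^i_t$ uniformly from $B^i_t$. In all other cases with $t\geq1$, put $\phi^i_t=\phi^i_{t-1}$.
\item With probability $\rho^i$, \emph{experiment} by drawing $a^i_t$ uniformly from $\A^i$. Otherwise play $a^i_t=\phi^i_t(x_t)$.
\item Leave all other Q-factors unchanged, and set
\[
Q^i_{t+1}(x_t,a^i_t)=(1-\alpha^i)Q^i_t(x_t,a^i_t)+\alpha^i\Big[c^i(x_t,\ba_t)+\gamma^i\min_bQ^i_t(x_{t+1},b)\Big].
\]
\end{enumerate}

Here the inertia coin is tossed before the policy is tested, whereas \cite{YAY} tosses it afterwards. The law of play is the same.

\subsection{Assumptions}

The first three assumptions are those of \cite{YAY}, and they are in force throughout.

\begin{assumption}[Transitions]\label{as:comm}
For all $x,x'\in\xx$, some finite sequence of joint actions leads from $x$ to $x'$ with positive probability.
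\end{assumption}

Let $\bar\delta$ be the smallest non-zero value of $|Q^{*i}_{\bpi^{-i}}(x,a)-Q^{*i}_{\bpi^{-i}}(x,b)|$ over all $i,x,a,b$ and $\bpi\in\bm\Pi_{SD}$, with $\bar\delta=\infty$ if there is none. Put $\Delta=\min_i\min\{\delta^i,\bar\delta-\delta^i\}$. For $\bpi\in\bm\Pi_{SD}$, let $\hat\bpi$ be the stationary policy obtained by adding the experimentation of Step~2. When $\Delta>0$, continuity gives $\bar\rho>0$ such that, whenever all $\rho^j<\bar\rho$,
\begin{equation}\label{eq:rho}
\|Q^{*i}_{\bpi^{-i}}-Q^{*i}_{\hat\bpi^{-i}}\|<\Delta/4\qquad\text{for all }i\in\NN,\ \bpi\in\bm\Pi_{SD}.
\end{equation}

\begin{assumption}[Tolerance and experimentation]\label{as:rd}
For all $i$, $\delta^i\in(0,\bar\delta)$ and $\rho^i\in(0,\bar\rho)$.
\end{assumption}

\begin{assumption}[Randomness]\label{as:ind}
The initial state, the activation coins, the policy draws, the experimentation coins, the experimental actions and the transition noise are mutually independent, across players and times.
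\end{assumption}

The remaining parameters are described by their ranges.

\begin{definition}
A \emph{box} is a tuple $(\alpha_-,\alpha_+,\lambda_-,\lambda_+,T,R)$ with $0<\alpha_-\leq\alpha_+<1$, $0<\lambda_-\leq\lambda_+<1$, and positive integers $T,R$. The parameters \emph{lie in the box} if, for all $i$,
\[
\alpha^i\in[\alpha_-,\alpha_+],\quad\lambda^i\in[\lambda_-,\lambda_+],\quad1\leq T^i_0\leq RT,\quad T\leq T^i_k\leq RT\ \ (k\geq1).
\]
For a box we put $h=\log(1/\lambda_-)$ and
\begin{equation}\label{eq:Theta}
\Theta=\alpha_+\left[1+\log\frac{R(1-\lambda_-)}{1-\lambda_+}+hR+\frac{h}{\alpha_-T}\right].
\end{equation}
\end{definition}

We allow a short first phase, so that players may be out of step even when $R=1$. When $\alpha_-=\alpha_+$ and $\lambda_-=\lambda_+$, the number $\Theta$ is the expression in the abstract.

\subsection{Theorem Statements}

\begin{theorem}\label{thm:main}
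Let $\GG$ be weakly acyclic, let all players use Algorithm~1, and let Assumptions~\ref{as:comm}--\ref{as:ind} hold. There are constants $c_0,C_0>0$, depending only on $\GG$ and $(\delta^i,\rho^i,Q^i_0)_{i\in\NN}$, with the following property. If the parameters lie in a box with $\Theta\leq c_0$, then for all $t\geq0$,
\[
\Pr(\bphi_t\notin\eq)\leq e^{-c_0/\alpha_+}+\exp\Big(-e^{-C_0\Theta/\alpha_+}\big\lfloor t/D_0\big\rfloor\Big),
\qquad D_0=C_0\Big(\frac1{\alpha_-}+RT+\frac Th\Big).
\]
\end{theorem}

For fixed inertia parameters and fixed $R$, the hypothesis holds once $\alpha_+$ is small and $T$ exceeds a constant multiple of $\alpha_+/\alpha_-$. This recovers the main theorem of \cite{YAY}. With a common learning rate $\alpha$ and a common inertia $\lambda$, the theorem also covers the following regimes.
\begin{itemize}
\item \emph{Fixed inertia.} It suffices that $T\geq2h/c_0$ and $R\leq c_0/(2(1+h)\alpha)$. The bound on $T$ depends on neither $\alpha$, nor $R$, nor the target error probability.
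\item \emph{No exploration phases.} One may take $T=R=1$ for every small $\alpha$, provided $h\leq c_0/2$. If moreover $1-\lambda=\alpha$, then $\Theta\leq4\alpha$ and $D_0=O(1/\alpha)$. Taking $\alpha=c_0/\log(2/\epsilon)$ for small $\epsilon$ gives error at most $\epsilon$ after $O(\log^2(1/\epsilon))$ steps.
\item \emph{Very unequal speeds.} If $1-\lambda=1/R\leq\alpha\leq1/2$, then $\Theta\leq\alpha(5+\log R)$. So $R$ may be exponentially large in $1/\alpha$.
\end{itemize}

The next theorem shows that no term of $\Theta$ can be weakened, and that the exponential form of the error bound cannot be improved.

\begin{theorem}\label{thm:converse}
For every $\theta>0$ there are a weakly acyclic game with one state, three players and two actions per player, common values $\delta,\rho$ satisfying Assumption~\ref{as:rd}, and constants $c_1,C_1,\alpha_1>0$ with the following properties. The game has a unique deterministic equilibrium, which is strict. With zero initial Q-factors and any initial baseline policy:
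\begin{itemize}
\item[(a)] Every box with $\Theta\geq\theta$ and $\alpha_+\leq\alpha_1$ contains parameters for which
\[
\limsup_{t\to\infty}\Pr(\bphi_t\in\eq)\leq e^{-c_1/\alpha_+}.
\]
\item[(b)] Every box contains parameters for which $\liminf_{t\to\infty}\Pr(\bphi_t\notin\eq)\geq e^{-C_1/\alpha_+}$.
\end{itemize}
\end{theorem}

Since $\Theta\geq\alpha_+hR$ for every $T$, long phases cannot compensate for a large ratio. At fixed inertia, the threshold on the learning rate in \cite{YAY} must therefore depend on $R$, and its correct worst-case order is $1/R$.

\begin{corollary}\label{cor:iff}
Let $(\mathfrak B_n)$ be a sequence of boxes, with values $\Theta_n$. The following are equivalent.
\begin{itemize}
\item[(i)] For every weakly acyclic game and every choice of $(\delta^i,\rho^i)_{i\in\NN}$ satisfying Assumptions~\ref{as:comm} and \ref{as:rd}, and for every initialization,
\[
\lim_{n\to\infty}\ \sup_{\text{parameters in }\mathfrak B_n}\ \limsup_{t\to\infty}\Pr(\bphi_t\notin\eq)=0 .
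\]
\item[(ii)] $\Theta_n\to0$.
\end{itemize}
\end{corollary}

\begin{proof}
Since $\alpha_+\leq\Theta$, Theorem~\ref{thm:main} shows that (ii) implies (i). If (ii) fails, then $\Theta_n\geq\theta>0$ along a subsequence. Along a further subsequence, $\alpha_+$ either tends to zero or is bounded away from zero. Theorem~\ref{thm:converse}(a) contradicts (i) in the first case, and Theorem~\ref{thm:converse}(b) does so in the second.
\end{proof}

\section{Proof Overview}\label{sec:overview}

The times at which players are active do not depend on play. Both proofs condition on all of these times, past and future, which turns them into a deterministic schedule. We let $\FF_t$ be the $\sigma$-field of the history up to and including Step~1 at time $t$. We let $\FF^+_t$ be generated by $\FF_t$ and all activation coins. The experimentation variables and the transition noise from time $t$ onward are independent of $\FF_t^+$.

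For Theorem~\ref{thm:main}, we do not ask the phases to provide undisturbed periods of learning, because inertia provides them at random. With probability at least $e^{-O(\Theta/\alpha_+)}$, the players are active one at a time, in the order of a best-response path, with long pauses in between. Leaving an equilibrium that has been in place for a while requires a learning error, which has probability $e^{-\Omega(1/\alpha_+)}$. Entry dominates exit when $\Theta$ is small.

For Theorem~\ref{thm:converse}, we construct a game in which the comparison is reversed. Its equilibrium has a small margin, so a slight excess of experiments can send play into a best-response cycle. The only way out of the cycle is for a slow player to observe a profile that a fast player wants to leave. Each of the last three terms in \eqref{eq:Theta} bounds the probability that the fast player waits long enough.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:suff}

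Constants in this section depend only on $\GG$ and $(\delta^i,\rho^i,Q^i_0)_{i\in\NN}$.

\subsection{A Supporting Result on Q-Learning Iterates}

\begin{lemma}\label{lem:Q}
There are constants $K_0,b,\alpha_0>0$ such that the following holds whenever $\alpha_+\leq\alpha_0$. With $\tau=\lceil K_0/\alpha_-\rceil$, for all $i$ and $t\geq\tau$,
\[
\Pr\big(\bphi_{t-\tau}=\dots=\bphi_{t-1}\text{ and }B^i_t\neq\BR^i(\bphi^{-i}_{t-1})\ \big|\ \FF^+_{t-\tau}\big)\leq e^{-b/\alpha_+}.
\]
\end{lemma}

\begin{proof}
Let $M=\max_j\max\{1,\|Q^j_0\|,\|c^j\|/(1-\gamma^j)\}$. By induction, all iterates and all bracketed targets in Step~3 are bounded by $M$. So are the optimal Q-functions.

Condition on $\FF^+_{t-\tau}$ and put $\bpi=\bphi_{t-\tau}$. Consider the process that uses the same experimentation variables and transition noise, but keeps the baseline $\bpi$ forever. On the event in the lemma, it has the same $Q^i_t$ as the true process. We work with this frozen process, and we write $\alpha=\alpha^i$, $Q_u=Q^i_u$, $F=F^i_{\hat\bpi^{-i}}$ and $Q^\circ=Q^{*i}_{\hat\bpi^{-i}}$.

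It suffices to bound the probability that $\|Q_t-Q^\circ\|>\Delta/4$. Indeed, if $\|Q_t-Q^\circ\|\leq\Delta/4$, then by \eqref{eq:rho} every difference of two entries of $Q_t$ is less than $\Delta$ away from the corresponding difference for $Q^{*i}_{\bpi^{-i}}$. Optimal actions then have estimated gap less than $\Delta\leq\delta^i$, and other actions have estimated gap greater than $\bar\delta-\Delta\geq\delta^i$. Hence $B^i_t=\BR^i(\bpi^{-i})$.

Put $\gamma=\max_j\gamma^j$, $\eta=(1-\gamma)\Delta/8$ and $\varkappa=\gamma+(1-\gamma)/e<1$. Choose an integer $J\geq1$ with $2M\varkappa^J\leq\Delta/8$.

\emph{Visits.} Every joint action has probability at least $\prod_j\rho^j/|\A^j|$ at every time. By Assumption~\ref{as:comm}, there is thus a constant $p\in(0,1]$ such that, given any past, each pair $z\in\xx\times\A^i$ is visited during the next $|\xx|$ steps with probability at least $p$. Let
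\[
n=J|\xx|\lceil2/(p\alpha)\rceil,\qquad K_0=3J|\xx|/p,\qquad s=t-n .
\]
Then $n\leq\tau$. Divide $[s,t)$ into $J$ equal blocks. The number of visits to $z$ in a block dominates a binomial variable with mean at least $2/\alpha$. By the Chernoff bound, it is less than $1/\alpha$ with probability at most $e^{-1/(4\alpha)}$.

\emph{Noise.} Let $\omega_u$ be the bracketed target at time $u$ minus $(FQ_u)(x_u,a^i_u)$. Then $|\omega_u|\leq2M$, and $\omega_u$ has mean zero given the past and $(x_u,a^i_u)$. Put $W_s=0$. Set $W_{u+1}(z)=(1-\alpha)W_u(z)+\alpha\omega_u$ if $z$ is visited at time $u$, and $W_{u+1}(z)=W_u(z)$ otherwise. Let $u_1<u_2<\cdots$ be the visits to $z$ from time $s$ onward. The variables $\omega_{u_l}$ are martingale differences, and after $k$ visits $W(z)$ equals $\sum_{l\leq k}\alpha(1-\alpha)^{k-l}\omega_{u_l}$. The squared weights sum to at most $\alpha$. The Azuma--Hoeffding inequality and a union bound over $k\leq n$ give
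\[
\Pr\Big(\max_{s\leq u\leq t}|W_u(z)|>\eta\Big)\leq2n\,e^{-\eta^2/(8M^2\alpha)} .
\]

\emph{Contraction.} Suppose that every pair has at least $1/\alpha$ visits in every block, and that $\|W_u\|\leq\eta$ on $[s,t]$. Put
\[
Y_u=Q_u-Q^\circ-W_u,\qquad \eta'=\frac{\gamma\eta}{1-\gamma},\qquad m_u=\max\{\|Y_u\|-\eta',0\}.
\]
If $z$ is visited at time $u$, then $Y_{u+1}(z)=(1-\alpha)Y_u(z)+\alpha(FQ_u-Q^\circ)(z)$. Since $\|FQ_u-Q^\circ\|\leq\gamma(\|Y_u\|+\eta)$, this gives
\[
|Y_{u+1}(z)|-\eta'\leq(1-\alpha)\big(|Y_u(z)|-\eta'\big)+\alpha\gamma m_u .
\]
So $m_u$ is non-increasing, and over each block it is multiplied by at most $\gamma+(1-\gamma)(1-\alpha)^{1/\alpha}\leq\varkappa$. Therefore $\|Q_t-Q^\circ\|\leq2M\varkappa^J+\eta'+\eta\leq\Delta/4$.

The total failure probability is at most $|\xx||\A^i|\big(Je^{-1/(4\alpha)}+2ne^{-\eta^2/(8M^2\alpha)}\big)$. As $n\leq K_0/\alpha$, this is at most $e^{-b/\alpha}\leq e^{-b/\alpha_+}$ for suitable $b$ and $\alpha_0$.
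\end{proof}

\subsection{Entering and Leaving Equilibrium}

Decrease $\alpha_0$ so that $e^{-b/\alpha_0}\leq1/2$, and assume $\alpha_+\leq\alpha_0$. Put $\Xi=\Theta/\alpha_+\geq1$. Choose $L\geq1$ such that every joint policy has a strict best-response path to $\eq$ with at most $L$ steps. Define
\[
m=\lceil1/(hR)\rceil,\qquad d=\tau+mRT,\qquad D=(L+1)d .
\]
Any $mRT$ consecutive positive times contain at least $m$ revision times of each player. Any $d$ consecutive times contain at most $d/T+1$ of them. Since $\tau\leq(K_0+1)/\alpha_-$ and $mRT\leq RT+T/h$,
\begin{equation}\label{eq:count}
h(d/T+1)\leq(K_0+1)\frac h{\alpha_-T}+hR+1+h\leq(K_0+2)\,\Xi .
\end{equation}
We also have $1-\lambda_-\leq h\leq e^h-1=(1-\lambda_-)e^h$, and so
\begin{equation}\label{eq:mover}
m(1-\lambda_+)\geq\frac{1-\lambda_+}{hR}\geq\frac{1-\lambda_+}{R(1-\lambda_-)}\,e^{-h}\geq e^{-\Xi}.
\end{equation}
For $t\geq\tau$, define the event that play has settled at an equilibrium,
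\[
S_t=\{\bphi_{t-\tau}=\dots=\bphi_t\in\eq\},
\]
and put $S_t=\varnothing$ for $t<\tau$.

\begin{lemma}\label{lem:enter}
There is a constant $C$ such that $\Pr(S_{s+D}\,|\,\FF_s)\geq e^{-C\Xi}$ for all $s\geq0$.
\end{lemma}

\begin{proof}
Given $\FF_s$, fix a strict best-response path $\bpi_0=\bphi_s,\dots,\bpi_\ell\in\eq$ with $\ell\leq L$. Let $i_k$ be the player who moves at step $k$. Divide $(s,s+D]$ into $L+1$ slots of length $d$. Let $A$ be the following event about the activation coins:
\begin{itemize}
\item for $k\leq\ell$, slot $k$ contains exactly one activation, which belongs to player $i_k$ and falls among the last $mRT$ times of the slot;
\item the remaining slots contain no activation.
\end{itemize}
There are at least $m^\ell$ ways to place these activations. Each has probability at least $(1-\lambda_+)^\ell e^{-hN(L+1)(d/T+1)}$. By \eqref{eq:count} and \eqref{eq:mover},
\[
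\Pr(A\,|\,\FF_s)\geq\exp\big(-L\Xi-N(L+1)(K_0+2)\Xi\big).
\]

Now condition on $\FF^+_s$ and suppose that $A$ holds. The activation times $r_1<\dots<r_\ell$ are then fixed. Suppose that the first $k-1$ activations have followed the path. This event belongs to $\FF^+_{r_k-\tau}$, and on it the baseline equals $\bpi_{k-1}$ throughout $[r_k-\tau,r_k)$. By Lemma~\ref{lem:Q}, with conditional probability at least $1/2$ we have $B^{i_k}_{r_k}=\BR^{i_k}(\bpi_{k-1}^{-i_k})$. This set contains $\pi^{i_k}_k$ and does not contain $\pi^{i_k}_{k-1}$. So the $k$th activation follows the path with conditional probability at least $1/(2\max_i|\Pi^i_{SD}|)$.

If all $\ell$ activations follow the path, then the baseline equals $\bpi_\ell$ on $[s+Ld,s+D]$, and $S_{s+D}$ holds. Since $\Xi\geq1$, the factor $(2\max_i|\Pi^i_{SD}|)^{-L}$ can be absorbed into $C$.
\end{proof}

\begin{lemma}\label{lem:leave}
For all $s\geq0$, $\Pr(S_s\setminus S_{s+D})\leq N(L+1)(K_0+2)\,\Xi\,e^{-b/\alpha_+}$.
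\end{lemma}

\begin{proof}
On $S_s\setminus S_{s+D}$, there is a first time $t\in(s,s+D]$ at which some player $i$ changes its baseline. The baseline is then a constant equilibrium on $[t-\tau,t)$, player $i$ is active at $t$, and $B^i_t\neq\BR^i(\bphi^{-i}_{t-1})$. Activation at $t$ is $\FF^+_{t-\tau}$-measurable. So, for a fixed player $i$ and a fixed revision time $t$, Lemma~\ref{lem:Q} bounds the probability of these three facts together by $(1-\lambda^i)e^{-b/\alpha_+}\leq he^{-b/\alpha_+}$. There are at most $N(L+1)(d/T+1)$ pairs $(i,t)$, and \eqref{eq:count} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $q=e^{-C\Xi}$, and let $\varepsilon$ be the bound in Lemma~\ref{lem:leave}. The two lemmas give
\[
\Pr(S^c_{s+D})\leq(1-q)\Pr(S^c_s)+\varepsilon\qquad(s\geq0).
\]
Iterating from $s=t-D\lfloor t/D\rfloor$, we obtain
\[
\Pr(\bphi_t\notin\eq)\leq\Pr(S_t^c)\leq\varepsilon/q+e^{-q\lfloor t/D\rfloor}.
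\]
For a large enough constant $C_0\geq C$, we have $D\leq D_0$ and
\[
\varepsilon/q\leq e^{C_0\Xi-b/\alpha_+}=e^{-(b-C_0\Theta)/\alpha_+}.
\]
Take $c_0=\min\{\alpha_0,b/(C_0+1)\}$. Then $\Theta\leq c_0$ implies both $\alpha_+\leq\alpha_0$ and $b-C_0\Theta\geq c_0$. \qed

\section{Proof of Theorem~\ref{thm:converse}}\label{sec:nec}

Put $K=500$. Decreasing $\theta$ only strengthens the theorem. It therefore suffices to fix $\theta\in(0,1/(32K)]$ and to prove part (a) for boxes with $\Theta\geq4\theta$. Choose $g>0$ so small that
\begin{equation}\label{eq:g}
8g\leq e^{-12K}\qquad\text{and}\qquad\kappa:=800Kg\log(40/g)\leq\theta/18 .
\end{equation}
We make no attempt to optimize these constants.

\subsection{The Game}

There is one state, the discount factors are zero, and each player chooses from $\{0,1\}$. Policies are thus actions. Put
\[
\xi^1=(1-a^2)a^3,\qquad\xi^2=a^1,\qquad\xi^3=\max\{a^1,a^2\}.
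\]
The costs are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c}
 & own action $0$ & own action $1$\\\hline
Player 1 & $2\xi^1$ & $1-2\xi^1$\\
Player 2 & $0$ & $g-\xi^2$\\
Player 3 & $0$ & $g-\xi^3$
\end{tabular}
\end{center}
The unique best response of player $i$ is $\xi^i$. When $a^3=0$, players 1 and 2 can move in turn to $(0,0,0)$, which is a strict equilibrium. When $a^3=1$, their best responses form the cycle
\[
(0,0,1)\to(1,0,1)\to(1,1,1)\to(0,1,1)\to(0,0,1),
\]
and at $(0,0,1)$ player 3 can move to $(0,0,0)$. So the game is weakly acyclic and $\eq=\{(0,0,0)\}$.

Here $\bar\delta=g$. We give all players $\delta=g/2$ and $\rho=g/20$, so that $\Delta=g/2$. For a fixed own action, a player's cost varies by at most $2$. If all experimentation probabilities are below $g/16$, then the other two players depart from their baselines with total probability below $g/16$. Thus \eqref{eq:rho} holds with $\bar\rho=g/16$, and Assumption~\ref{as:rd} is satisfied.

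All Q-factors start at zero. For $j\in\{2,3\}$, we have $Q^j_t(0)=0$ for all $t$. Put $y^j_t=g-Q^j_t(1)\in[0,1]$. Then
\begin{equation}\label{eq:y}
y^j_{t+1}=\begin{cases}(1-\alpha^j)y^j_t+\alpha^j\xi^j_t,&\text{if }a^j_t=1,\\ y^j_t,&\text{if }a^j_t=0,\end{cases}
\end{equation}
and
\begin{equation}\label{eq:thresholds}
y^j_t>3g/2\ \Longrightarrow\ B^j_t=\{1\},\qquad\qquad y^j_t\geq g/2\ \Longrightarrow\ 1\in B^j_t .
\end{equation}
Iterating \eqref{eq:y} gives, for $s<t$,
\begin{equation}\label{eq:ylower}
y^j_t\geq(1-\alpha^j)^{t-s}y^j_s+\alpha^j\sum_{u=s}^{t-1}(1-\alpha^j)^{t-1-u}\,a^j_u\,\xi^j_u .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:converse}(b)]
Take any parameters in the box with $\alpha^3=\alpha_+$, and let $n=\lceil1/\alpha_+\rceil$. Condition on the activation coins, and let $r$ be the last activation of player 3 up to time $t$. The probability that $r$ exists and $r\geq n$ tends to one as $t\to\infty$. In that case, with conditional probability $(\rho/2)^{3n}$, all players experiment and draw action $1$ throughout $[r-n,r)$. Then $y^3_r\geq1-1/e>3g/2$, and so $\phi^3_t=\phi^3_r=1$. This proves (b) with $C_1=6\log(2/\rho)$.
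\end{proof}

\subsection{Additional Notation and Constructions}

Fix a box with $\Theta\geq4\theta$. Write $\alpha=\alpha_+$ and $\zeta=\theta/\alpha$. We assume throughout that $\alpha$ is small in terms of $g$ and $\theta$ alone. In particular, $\alpha\leq g$ and $\zeta\geq2$.

We will choose $\beta\in[\alpha_-,\alpha]$, $U\in\{T,RT\}$ and $\lambda'\in\{\lambda_-,\lambda_+\}$ in Section~\ref{sec:cases}. Given these, put $w=\lceil K/\beta\rceil\leq2K/\beta$ and use the following parameters, which lie in the box.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c|l}
 & learning rate & inertia & revision times\\\hline
Player 1 & $\beta$ & $\lambda_-$ & positive integers congruent to $-w$ modulo $T$\\
Player 2 & $\alpha$ & $\lambda'$ & positive multiples of $U$\\
Player 3 & $\beta$ & $\lambda'$ & positive multiples of $U$
\end{tabular}
\end{center}
Since $1-\beta\geq e^{-2\beta}$, \eqref{eq:g} gives
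\begin{equation}\label{eq:memory}
(1-\beta)^{3w}\geq e^{-12K}\geq8g .
\end{equation}
For $t\geq3w$, define the \emph{trap} event and the \emph{escape} event by
\[
Z_t=\{\phi^3_u=1\text{ for all }u\in[t-3w,t]\},\qquad
E_t=\{\phi^3_u=1\text{ for all }u\in[t-3w,t),\ \phi^3_t=0\}.
\]

\begin{lemma}\label{lem:balance}
Suppose that an integer $D\geq1$ and a number $q>0$ satisfy $\Pr\big(\bigcup_{u\in[s,s+D]}Z_u\,\big|\,\FF_s\big)\geq q$ for all $s\geq3w$. Then
\[
\limsup_{t\to\infty}\Pr(\bphi_t\in\eq)\leq\frac1q\,\limsup_{s\to\infty}\sum_{t\in(s,s+D]}\Pr(E_t).
\]
\end{lemma}

\begin{proof}
We have $Z_{t-1}\setminus E_t\subseteq Z_t$. So if $Z_{s+D}$ fails, then either some $E_t$ with $t\in(s,s+D]$ occurs, or every $Z_u$ with $u\in[s,s+D]$ fails. Hence
\[
\Pr(Z^c_{s+D})\leq(1-q)\Pr(Z_s^c)+\sum_{t\in(s,s+D]}\Pr(E_t).
\]
Take upper limits and use $\{\bphi_t\in\eq\}\subseteq Z_t^c$.
\end{proof}

\subsection{Supporting Results on Q-Learning Iterates}

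The first lemma shows that sparse experiments suffice to mislead players 2 and 3. Let $n=\lceil1/\alpha\rceil$ and $m=\lfloor1/(16g)\rfloor$. Call an interval \emph{forced} if, at every multiple of $m$ in it, all three players experiment and draw action $1$.

\begin{lemma}\label{lem:force}
An interval of length at most $8K/\alpha$ is forced with probability at least $e^{-\kappa/\alpha}$. If $j\in\{2,3\}$, $\alpha^j=\alpha$, and $[t-n,t)$ is forced, then $B^j_t=\{1\}$.
\end{lemma}

\begin{proof}
Since $1/m\leq32g$ and $\alpha\leq g$, the interval contains at most $8K/(\alpha m)+1\leq257Kg/\alpha$ multiples of $m$. Each contributes a factor $(\rho/2)^3=(g/40)^3$, which proves the first claim.

For the second claim, $n\geq m$ and $(1-\alpha)^{n-1}\geq1/4$. So \eqref{eq:ylower} gives $y^j_t\geq\alpha\lfloor n/m\rfloor/4\geq1/(8m)\geq2g$, and \eqref{eq:thresholds} applies.
\end{proof}

The next lemma shows that player 1 detects $\xi^1=1$ whichever action it is playing.

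\begin{lemma}\label{lem:one}
Let $r\geq w$. If $\xi^1_u=0$ for at most $1/(8\beta)$ times $u\in[r-w,r)$, then $B^1_r=\{1\}$.
\end{lemma}

\begin{proof}
Put $e_u(0)=2-Q^1_u(0)$ and $e_u(1)=Q^1_u(1)+1$. Both always lie in $[0,2]$. When player 1 plays $a$ at time $u$, we have $e_{u+1}(a)=(1-\beta)e_u(a)+2\beta(1-\xi^1_u)$. Some action $a$ is played at least $w/2$ times in $[r-w,r)$, and for this action $e_r(a)\leq2e^{-K/2}+1/4<1/2$. Therefore
\[
Q^1_r(0)-Q^1_r(1)=3-e_r(0)-e_r(1)>1/2>\delta .\qedhere
\]
\end{proof}

\subsection{A Supporting Result Controlling Escapes}

The event $E_t$ is empty unless $t$ is a multiple of $U$. For such $t$, let $\sigma_t$ be the last time strictly before $t$ at which player 2 or player 3 is active, with $\sigma_t=0$ if there is none.

\begin{lemma}\label{lem:escape}
If $t\geq3w$ is a multiple of $U$, then
\[
\Pr(E_t)\leq(1-\lambda')\big(2e^{-K\zeta}+p_t\big),\qquad\text{where}\quad
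p_t=\mathbb E\exp\Big(-\frac hT\max\Big\{w,\frac{t-\sigma_t}3\Big\}\Big).
\]
\end{lemma}

\begin{proof}
Let $X$ be the number of times in a given interval at which some player experiments. Call the interval \emph{quiet} if $X\leq1/(16\beta)$. If its length is at most $3w$, then $\mathbb E\,e^X\leq(1+6\rho)^{3w}\leq e^{36K\rho/\beta}\leq e^{1/(32\beta)}$. By Markov's inequality, it fails to be quiet with probability at most $e^{-1/(32\beta)}$. This is at most $e^{-K\zeta}$, because $\beta\leq\alpha$ and $\theta\leq1/(32K)$.

Put $\sigma'=\min\{\sigma_t,t-3w\}$ and $I=[\sigma'+w,t-w]$. The right endpoint of $I$ is a revision time of player 1, and the endpoints are at distance
\[
\max\{t-\sigma_t,3w\}-2w\geq\max\{w,(t-\sigma_t)/3\}.
\]
So $I$ contains at least $T^{-1}\max\{w,(t-\sigma_t)/3\}$ revision times of player 1. Player 1's coins are independent of $\sigma_t$. Hence the probability that player 1 is never active in $I$ is at most $p_t$.

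Otherwise, let $r$ be the last activation of player 1 in $I$. We claim that $E_t$ cannot occur if both $[t-3w,t)$ and $[r-w,r)$ are quiet. The claim proves the lemma. Indeed, $r$ is determined by the activation coins before $t$, which are independent of the experiments. Moreover, $E_t$ requires player 3 to be active at $t$, which has probability $1-\lambda'$ independently of all these variables.

To prove the claim, suppose that $E_t$ occurs and both intervals are quiet. By \eqref{eq:thresholds}, $y^3_t<g/2$. By \eqref{eq:ylower} and \eqref{eq:memory}, each $u\in[t-3w,t)$ with $a^3_u\xi^3_u=1$ contributes at least $8g\beta$ to $y^3_t$. So there are fewer than $1/(16\beta)$ such times. At any other time in $[t-3w,t)$ at which nobody experiments, we have $a^3_u=1$ and $\xi^3_u=0$. Thus
\begin{equation}\label{eq:mostly}
\ba_u=\bphi_u=(0,0,1)\quad\text{for all but at most $1/(8\beta)$ times }u\in[t-3w,t).
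\end{equation}
Lemma~\ref{lem:one} now gives $B^1_u=\{1\}$ for every $u\in[t-2w,t]$.

We also have $B^1_r=\{1\}$. This has just been shown if $r\geq t-2w$. If $r<t-2w$, then $\sigma'<t-3w$, and so $\sigma'=\sigma_t$. The pair $(\phi^2,\phi^3)$ is constant on $[\sigma_t,t)$, and it equals $(0,1)$ there by \eqref{eq:mostly}. The quiet interval $[r-w,r)$ lies in $[\sigma_t,t)$, so Lemma~\ref{lem:one} applies again.

It follows that $\phi^1_r=1$. Player 1 is not active in $(r,t-w]$, and $B^1_u=\{1\}$ on $(t-w,t)$. Hence $\phi^1_u=1$ throughout $[t-w,t)$. This contradicts \eqref{eq:mostly}, since $w>1/(8\beta)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:converse}(a)}\label{sec:cases}

We distinguish two cases, according to whether
\begin{equation}\label{eq:case}
\log\frac{R(1-\lambda_-)}{1-\lambda_+}+hR+\frac h{\alpha T}\geq\zeta .
\end{equation}
The second case arises only when $\alpha_-<\alpha_+$.

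\medskip\noindent\textbf{Case 1: \eqref{eq:case} holds.} Take $\beta=\alpha$, $U=RT$, $\lambda'=\lambda_+$, and $D=U+4w$.

\emph{Entry.} Given $s$, let $r$ be the first multiple of $U$ with $r\geq s+w$. Consider the event that player 3 is active at $r$ and $[r-w,r+3w)$ is forced. This event is independent of $\FF_s$. By Lemma~\ref{lem:force}, it has probability at least
\[
q=(1-\lambda_+)e^{-\zeta/18},
\]
and on it $B^3_u=\{1\}$ for all $u\in[r,r+3w]$. So it implies $Z_{r+3w}$, and $r+3w\leq s+D$.

\emph{Escape.} Since $w\geq1/\alpha$ and $t-\sigma_t\geq RT$, we have
\[
p_t\leq e^{-h/(\alpha T)}\qquad\text{and}\qquad p_t\leq e^{-hR/3}.
\]
For $1\leq k<t/U$, we also have $\Pr(\sigma_t=t-kU)\leq2(1-\lambda_+)$. Using $e^{hR/3}-1\geq hR/3$ and $h\geq1-\lambda_-$, we get
\[
p_t\leq2(1-\lambda_+)\sum_{k\geq1}e^{-hkR/3}+e^{-ht/(3T)}\leq\frac{6(1-\lambda_+)}{R(1-\lambda_-)}+e^{-ht/(3T)} .
\]
One of the three terms in \eqref{eq:case} is at least $\zeta/3$. The corresponding bound gives $\limsup_tp_t\leq6e^{-\zeta/9}$.

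The interval $(s,s+D]$ contains at most $4w+2$ multiples of $U$. By Lemmas~\ref{lem:balance} and \ref{lem:escape},
\[
\limsup_{t\to\infty}\Pr(\bphi_t\in\eq)\leq8(4w+2)\,e^{-\zeta/18}\leq e^{-\zeta/20}
\]
for small $\alpha$, since $w\leq2K/\alpha$.

\medskip\noindent\textbf{Case 2: \eqref{eq:case} fails.} Then $h<\zeta$ and $h/(\alpha T)<\zeta$. Also, $\Theta/\alpha\geq4\zeta$ forces $h/(\alpha_-T)>\zeta$. So
\[
\beta=\frac h{\zeta T}
\]
lies in $[\alpha_-,\alpha]$ and satisfies $\beta T<1$. Take $U=T$ and $\lambda'=\lambda_-$. Put $v=\lceil1/\beta\rceil\geq T$ and $D=104v+3w$.

The number $k$ of multiples of $T$ among $v$ consecutive times satisfies $1/(2\beta T)\leq k\leq2/(\beta T)$, that is,
\begin{equation}\label{eq:block}
\zeta/2\leq hk\leq2\zeta .
\end{equation}
In such a block of positive times, player 2 is never active with probability $\lambda_-^k\geq e^{-2\zeta}$. It is active exactly once with probability
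\[
k(1-\lambda_-)\lambda_-^{k-1}\geq(1-\lambda_-^k)\lambda_-^k\geq\tfrac12e^{-2\zeta}.
\]
The same holds for player 3.

\emph{Entry.} Player 3 now learns slowly, so we mislead player 2 and let player 3 react. Given $s$, let $J_l=[s+lv,s+(l+1)v)$ and $s'=s+104v$. Let $A$ be the event that, within $J_1\cup\dots\cup J_{103}$,
\begin{itemize}
\item player 2 is active exactly once, at a time $r_2\in J_1$, and
\item player 3 is active exactly once, at a time $r_3\in J_{102}$.
\end{itemize}
Then $\Pr(A\,|\,\FF_s)\geq\frac14e^{-412\zeta}$. Condition on $\FF^+_s$ and suppose that $A$ holds.

Since $n\leq v$, we have $r_2-n\geq s$. By Lemma~\ref{lem:force}, with conditional probability at least $e^{-\kappa/\alpha}\geq e^{-\zeta}$, we have $\phi^2_{r_2}=1$. Suppose that this happens, so that $\phi^2=1$ on $[r_2,s')$.

For $u\in[r_2,s')$ and given $\FF_u^+$, we have $\xi^3_u=1$ with probability at least $1-\rho/2$. Independently of this, player 3 plays $1$ with a probability $p\in\{\rho/2,1-\rho/2\}$ determined by $\phi^3_u$. By \eqref{eq:y},
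\[
\mathbb E[y^3_{u+1}\,|\,\FF^+_u]\geq(1-\beta p)y^3_u+\beta p(1-\rho/2).
\]
The baseline $\phi^3$ is constant on $[r_2,r_3)$ and on $[r_3,s')$. If $[u,u')$ is either of these intervals, then iteration gives
\begin{equation}\label{eq:mean}
\mathbb E[y^3_{u'}\,|\,\FF^+_u]\geq(1-\rho/2)\big(1-e^{-\beta p(u'-u)}\big).
\end{equation}

On the first interval, $\beta p(r_3-r_2)\geq50\rho=5g/2$, so the right side of \eqref{eq:mean} is at least $2g$. Since $y^3\leq1$, we get $y^3_{r_3}>3g/2$ with conditional probability at least $g/2$. In that case $\phi^3_{r_3}=1$.

On the second interval we then have $p=1-\rho/2$ and $s'-r_3\geq v$, so the right side of \eqref{eq:mean} is at least $1/2$. Hence $y^3_{s'}\geq1/4$ with conditional probability at least $1/4$. In that case, \eqref{eq:ylower} and \eqref{eq:memory} give $y^3_u\geq2g$ for all $u\in[s',s'+3w]$. Player 3 keeps the baseline $1$ on this interval, and $Z_{s+D}$ holds. We may therefore take
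\[
q=\frac g{32}\,e^{-413\zeta}.
\]

\emph{Escape.} We have $p_t\leq e^{-hw/T}\leq e^{-K\zeta}$. Since $D\leq(104+3K)v$ and $1-\lambda_-\leq h$, Lemma~\ref{lem:escape} and \eqref{eq:block} give
\[
\sum_{t\in(s,s+D]}\Pr(E_t)\leq6(104+3K)\,\zeta\,e^{-500\zeta}.
\]
By Lemma~\ref{lem:balance}, for small $\alpha$,
\[
\limsup_{t\to\infty}\Pr(\bphi_t\in\eq)\leq\frac{192(104+3K)}g\,\zeta\,e^{-87\zeta}\leq e^{-\zeta}.
\]

In both cases, part (a) holds with $c_1=\theta/20$. \qed

\medskip\noindent\textbf{Remark:} The only phase in the construction that may be shorter than $T$ is the first phase of player 1. If $R\geq2$, it can be merged with the second phase. This affects the proof of Lemma~\ref{lem:escape} only on the event $\{\sigma'+w\leq T\}$, whose probability tends to zero as $t\to\infty$. So for $R\geq2$, Theorem~\ref{thm:converse} also holds when $T\leq T^i_k\leq RT$ is required for all $k\geq0$, as it is in \cite{YAY}.

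\section{Conclusions}\label{sec:concl}

Unsynchronized decentralized Q-learning concentrates on equilibrium in all weakly acyclic stochastic games exactly when $\Theta\to0$. Long exploration phases are one way to meet this condition, and high inertia is another. What cannot be dropped is a limit on how unequal the agents are, and \eqref{eq:Theta} gives that limit for phase lengths, inertia and learning rates together.

The necessity statement concerns the worst case over games and over parameters in a box. We have not determined the best constant $c_0$ for a given game, nor whether special classes of games, such as teams, admit a larger range of parameters.

\end{document}
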